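\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eh}{\widehat{\mathcal{E}}}
\newcommand{\zb}{\overline{z}}
\newcommand{\wb}{\overline{w}}
\newcommand{\tb}{\overline{\tau}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\setlist[enumerate]{leftmargin=*,label=\textup{(\arabic*)}}

\title{Jacobi--Eichler Integrals and Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Gupta, and Pandey completed certain Jacobi analogues of Eichler integrals to harmonic Maass--Jacobi forms. We give a short, self-contained proof of their theorem which uses no lattice sum, summation formula, or limit formula. Modularity comes from Liouville's theorem, and the Casimir equation from the hyperbolic Laplacian in the elliptic variable. We also determine the exact singularity at the lattice points, which corrects a regularity assertion in the original statement.
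\end{abstract}

\maketitle

\section{Introduction and statement of results}

Ramanujan's formula for the odd zeta values describes how Eichler integrals of Eisenstein series behave under $\tau\mapsto-\frac1\tau$ (see \cite{BS}). Lim \cite{Lim} found a companion identity with an additional real parameter. Bringmann, Gupta, and Pandey \cite{BGP} explained Lim's identity by turning this parameter into an elliptic variable.

To describe their result, write $\tau=u+iv\in\HH$, $z=x+iy\in\C$, $e(w):=e^{2\pi iw}$, and $\Lambda_\tau:=\Z\tau+\Z$. Throughout, $a\ge2$ is an integer, and the points $z\in\Lambda_\tau$ are excluded if $a=2$. For $0\le y<v$, the \emph{Jacobi--Eichler integral} of weight $2-a$ is
\begin{equation}\label{eq:E}
\E_{2-a}(z;\tau):=\sum_{n\in\Z\setminus\{0\}}\frac{e(nz)}{n^{a-1}(1-e(n\tau))}.
\end{equation}
For $z\in\C$ and $N:=\lfloor\frac yv\rfloor$, its \emph{completion} is
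\begin{equation}\label{eq:Ehat}
\Eh_{2-a}(z;\tau):=\E_{2-a}(z-N\tau;\tau)-\frac{(-4\pi v)^{a-1}}{a!}B_a\left(\left\{\frac yv\right\}\right)+\E^-_{2-a}(z;\tau),
\end{equation}
where
\begin{multline}\label{eq:Eminus}
\E^-_{2-a}(z;\tau):=\sum_{\substack{m\ge1\\ \ell\ge N+1}}\frac{\Gamma^*(a-1,4\pi m(\ell v-y))}{m^{a-1}}e(m(z-\ell\tau))\\
+(-1)^a\sum_{\substack{m\ge1\\ \ell\ge-N}}\frac{\Gamma^*(a-1,4\pi m(\ell v+y))}{m^{a-1}}e(-m(z+\ell\tau)).
\end{multline}
Here $B_a$ is the Bernoulli polynomial, $\{\cdot\}$ is the fractional part, and $\Gamma^*$ is the normalized incomplete gamma function.

Harmonic Maass--Jacobi forms are defined by a transformation law (J1), a differential equation (J2), and a growth condition (J3), all recalled in Section~\ref{subsec:MJ}. Our aim is a short proof of the main theorem of \cite{BGP}, Theorem~1.1 there, which we state as follows.

\begin{theorem}\label{thm:main}
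The completions have the following properties.
\begin{enumerate}
\item For $a\ge3$, the function $\Eh_{2-a}$ is continuous on $\C\times\HH$, is real-analytic for $z\notin\Lambda_\tau$, and satisfies the conditions \textup{(J1)--(J3)} for a harmonic Maass--Jacobi form of weight $2-a$ and index $0$. These conditions also hold at the lattice points, where \textup{(J2)} is meant in the sense of distributions.
\item The function $\Eh_0$ is a singular harmonic Maass--Jacobi form of weight $0$ and index $0$. Its singularities are the points $z\in\Lambda_\tau$, and they are logarithmic.
\item For $a\ge2$ and $0\le y<v$,
\[
\lim_{\zb\to-i\infty}\lim_{\tb\to-i\infty}\left(\Eh_{2-a}(z;\tau)+\frac{(-4\pi v)^{a-1}}{a!}B_a\left(\left\{\frac yv\right\}\right)\right)=\E_{2-a}(z;\tau).
\]
\end{enumerate}
\end{theorem}

In (3), one fixes $z$, $\tau$, and $N=0$, writes $y=\frac{z-\zb}{2i}$ and $v=\frac{\tau-\tb}{2i}$, and lets $\zb$ and $\tb$ tend to $-i\infty$ as independent variables with bounded real parts.

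Part (1) departs from the wording of \cite{BGP} in one respect. The definition used there also requires real-analyticity at the lattice points. This is false for every $a\ge3$, as our second result shows. Set
\[
s_a(z):=\frac{(2\pi iz)^{a-2}}{(a-2)!}\log|z|^2.
\]

\begin{theorem}\label{thm:sing}
For $a\ge2$, the function $\Eh_{2-a}(z;\tau)+s_a(z)$ extends to a real-analytic function of $(z,\tau)$ on the region $|x|<1$, $|y|<v$.
\end{theorem}

\begin{remark*}
For $a\ge3$, it follows that $\Eh_{2-a}$ is of class $C^{a-3}$, while $\partial_z^{a-2}\Eh_{2-a}$ is unbounded near $z=0$. Thus Theorem~\ref{thm:main} contains every assertion of \cite[Theorem~1.1]{BGP} except the one that Theorem~\ref{thm:sing} disproves.
\end{remark*}

Earlier proofs of the transformation law identify $\Eh_{2-a}$ with a Kronecker--Eisenstein lattice sum. In \cite{BGP}, this is done for $a\ge3$ with the generalized Lipschitz formula of Pasles and Pribitkin \cite{PP}. The case $a=2$ uses analytic continuation, Kronecker's second limit formula \cite{Si}, and the product expansion of the Jacobi theta function. The differential equation is then checked on the lattice sum with the help of \cite{BBG}. The other closely related work is that of Zagier \cite{Za}. He summed single-valued polylogarithms over the translates $z+\ell\tau$, added a Bernoulli polynomial, and obtained the lattice sum by computing all Fourier coefficients on the torus. Our starting point \eqref{eq:sum} is, up to normalization, a case of his construction.

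We avoid the lattice sum altogether. The functions $\Eh_0,\Eh_{-1},\dots$ are, up to constant factors, successive $z$-antiderivatives with mean zero on $\C/\Lambda_\tau$. This description involves no choice of basis for $\Lambda_\tau$, so modularity follows from Liouville's theorem. For $a=2$, this is the classical uniqueness argument for the Green function of a torus (on this function, see e.g.\ \cite{LW}). The recursion in $z$ is also known. Such relations for lattice sums appear in \cite[Appendix~A.2]{DGP}, and the one for $\Eh_{2-a}$ is \cite[Theorem~1.5]{BGP}, where it is proved after the main theorem. We reverse this order. For (J2), we observe that on each translate the Casimir operator factors through the hyperbolic Laplacian. Only basic complex analysis is needed, and none of the results just cited is used.

Section~\ref{sec:prelim} collects definitions. In Section~\ref{sec:sum}, we write $\Eh_{2-a}$ as a sum of translates and differentiate it. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} contains two further comments.

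\section{Preliminaries}\label{sec:prelim}

\subsection{Special functions}
With $P_n(t):=\sum_{r=0}^n\frac{t^r}{r!}$ and $P_{-1}:=0$, we have
\begin{equation}\label{eq:P}
\Gamma^*(a-1,t)=e^{-t}P_{a-2}(t),\qquad P_n'(t)=P_{n-1}(t)=P_n(t)-\frac{t^n}{n!}.
\end{equation}
The Bernoulli polynomials satisfy $B_2(t)=t^2-t+\frac16$ and
\begin{equation}\label{eq:B}
B_a'(t)=aB_{a-1}(t),\qquad B_a(t+1)=B_a(t)+at^{a-1},\qquad\int_0^1B_a(t)\,dt=0.
\end{equation}

\subsection{Harmonic Maass--Jacobi forms}\label{subsec:MJ}
We only need index $0$, and we follow the conventions of \cite[Section~2.5]{BGP}; see also \cite{BR}. The \emph{Casimir operator} of weight $k$ and index $0$ is
\begin{equation}\label{eq:C}
C_{k,0}:=-4vy\left(\partial_z\partial_{\zb}^2+\partial_z^2\partial_{\zb}\right)-4v^2\left(\partial_\tau\partial_{\zb}^2+\partial_{\tb}\partial_z^2\right)+2ikv\left(\partial_z\partial_{\zb}+\partial_{\zb}^2\right).
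\end{equation}

\begin{definition*}
Suppose that $z\mapsto\Phi(z;\tau)$ is real-analytic outside a discrete set for each $\tau\in\HH$. Then $\Phi$ is a \emph{singular harmonic Maass--Jacobi form} of weight $k$ and index $0$ if it has the following properties away from its singularities.
\begin{enumerate}[label=(J\arabic*)]
\item It is $\Lambda_\tau$-periodic in $z$, and $\Phi(\frac z{c\tau+d};\gamma\tau)=(c\tau+d)^k\Phi(z;\tau)$ for all $\gamma=\begin{psmallmatrix}*&*\\c&d\end{psmallmatrix}\in\mathrm{SL}_2(\Z)$.
\item It is annihilated by $C_{k,0}$.
\item For $\lambda,\mu\in\Q$, there is an $r>0$ such that $\Phi(\lambda\tau+\mu;\tau)=O(e^{rv})$ as $v\to\infty$.
\end{enumerate}
\end{definition*}

\section{The completion as a sum of translates}\label{sec:sum}

Define
\[
L_a(w):=\sum_{m\ge1}\frac{e(mw)}{m^{a-1}},\qquad R_a(w,w'):=\sum_{m\ge1}\frac{P_{a-2}(2\pi im(w'-w))}{m^{a-1}}e(-mw').
\]
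These functions are holomorphic for $\Im(w)>0$ and for $\Im(w')<0$, respectively. For fixed $\delta>0$, comparison with a geometric series gives
\begin{equation}\label{eq:bound}
\begin{aligned}
L_a(w)&\ll e^{-2\pi\Im(w)}&&\text{if }\Im(w)\ge\delta,\\
R_a(w,w')&\ll(1+|w-w'|)^{a-2}e^{2\pi\Im(w')}&&\text{if }\Im(w')\le-\delta.
\end{aligned}
\end{equation}
The function to be translated is
\[
\phi_a(z):=L_a(z)+(-1)^aR_a(z,\zb)\quad(y\ge0),\qquad\phi_a(z):=(-1)^a\phi_a(-z)\quad(y<0).
\]
Since $R_a(x,x)=L_a(-x)$, the relation $\phi_a(z)=(-1)^a\phi_a(-z)$ also holds for $y=0$. For $a\ge3$, the series $L_a(z)$ and $R_a(z,\zb)$ converge uniformly on $y\ge0$, because $P_{a-2}(t)e^{-t/2}$ is bounded on $t\ge0$. Hence $\phi_a$ is continuous on $\C$ for $a\ge3$. For $a=2$ and $y\geq0$, the series sum to $\phi_2(z)=-\log|1-e(z)|^2$, and so
\begin{equation}\label{eq:phi2}
\phi_2(z)=2\pi|y|-\log|2\sin(\pi z)|^2\qquad(z\in\C\setminus\Z).
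\end{equation}

\begin{lemma}\label{lem:sum}
The function $\Eh_{2-a}$ is $\Lambda_\tau$-periodic in $z$, and
\begin{equation}\label{eq:sum}
\Eh_{2-a}(z;\tau)=\sum_{\ell\in\Z}\phi_a(z+\ell\tau)-\frac{(-4\pi v)^{a-1}}{a!}B_a\left(\left\{\frac yv\right\}\right).
\end{equation}
The sum over $\ell\ne0$ is real-analytic in $(z,\tau)$ for $|y|<v$, and the full sum may be differentiated termwise wherever $y\notin v\Z$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:sum} are unchanged under $z\mapsto z+1$ and, after shifting $\ell$, under $z\mapsto z+\tau$. We may thus take $0\le y<v$. Expanding the denominators in \eqref{eq:E} into geometric series and inserting \eqref{eq:P} into \eqref{eq:Eminus}, we get
\begin{align}
\E_{2-a}(z;\tau)&=\sum_{\ell\ge0}L_a(\ell\tau+z)+(-1)^a\sum_{\ell\ge1}L_a(\ell\tau-z),\nonumber\\
\E^-_{2-a}(z;\tau)&=(-1)^a\sum_{\ell\ge0}R_a(\ell\tau+z,\ell\tb+\zb)+\sum_{\ell\ge1}R_a(\ell\tau-z,\ell\tb-\zb).\label{eq:R}
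\end{align}
Adding these gives \eqref{eq:sum}.

Now replace $\zb,\tb$ by independent variables $z',\tau'$. By \eqref{eq:bound}, the terms with $\ell\ge1$ in these two formulas form locally uniformly convergent series of holomorphic functions on $|\Im(z)|<\Im(\tau)$, $|\Im(z')|<-\Im(\tau')$. This gives the remaining claims for $|y|<v$. Termwise differentiation in the other strips follows by shifting $\ell$.
\end{proof}

We next compute the derivatives that we need.

\begin{lemma}\label{lem:der}
For $y\ne0$, we have
\begin{equation}\label{eq:dphi}
\left(2y\partial_z+i(a-2)\right)\partial_{\zb}\phi_a=0\quad(a\ge2),\qquad\partial_z\phi_a=2\pi i\phi_{a-1}\quad(a\ge3).
\end{equation}
For $y\notin v\Z$, we have
\begin{equation}\label{eq:dE}
\partial_z\partial_{\zb}\Eh_0=\frac\pi v,\qquad\partial_z\Eh_{2-a}=2\pi i\Eh_{3-a}\quad(a\ge3).
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi_a(-z)=(-1)^a\phi_a(z)$, it is enough to prove \eqref{eq:dphi} for $y>0$. There \eqref{eq:P} gives
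\[
\partial_{\zb}\phi_a(z)=-2\pi i\frac{(-4\pi y)^{a-2}}{(a-2)!}\sum_{m\ge1}e(-m\zb).
\]
As $2y\partial_z(y^{a-2})=-i(a-2)y^{a-2}$, the first identity follows. The second follows from $L_a'=2\pi iL_{a-1}$ and $\partial_wR_a=-2\pi iR_{a-1}$.

For \eqref{eq:dE}, we differentiate \eqref{eq:sum}. If $a=2$, then each translate is harmonic by \eqref{eq:dphi}, and the Bernoulli term $2\pi vB_2(\{\frac yv\})$ contributes $\frac\pi v$. If $a\ge3$, then by \eqref{eq:B} and $\partial_zy=\frac1{2i}$, the Bernoulli term obeys the same recursion as $\phi_a$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sing}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:sing}}
We begin with the local structure, which also shows that the strips in \eqref{eq:Ehat} fit together analytically.

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
For $|y|<v$, \eqref{eq:B} gives $B_a(\{\frac yv\})=B_a(\frac yv)+av^{1-a}\min(y,0)^{a-1}$. By Lemma~\ref{lem:sum}, it therefore suffices to show that
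\[
h_a(z):=\phi_a(z)-\frac{(-4\pi\min(y,0))^{a-1}}{(a-1)!}+s_a(z)
\]
is real-analytic on $|x|<1$. We use induction on $a$. By \eqref{eq:phi2}, we have $h_2(z)=2\pi y-\log|\frac{2\sin(\pi z)}z|^2$, which is real-analytic there.

For $a\ge3$, the function $h_a$ is continuous, and \eqref{eq:dphi} gives
\[
\partial_zh_a=2\pi ih_{a-1}+\frac{(2\pi i)^{a-2}}{(a-2)!}z^{a-3}\qquad(y\ne0).
\]
By induction, near any point $z_0$ of the strip $|x|<1$, the right-hand side is a convergent power series in $z-z_0$ and $\zb-\overline{z_0}$. Integrating termwise in $z$, we write it as $\partial_zg$ with $g$ real-analytic near $z_0$. Then $h_a-g$ is continuous, and it is antiholomorphic off the real axis. By Morera's theorem, it is antiholomorphic in a full neighborhood of $z_0$. Hence $h_a$ is real-analytic at $z_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We treat all $a\ge2$ together.

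\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) and (2). Theorem~\ref{thm:sing} and periodicity show that $\Eh_{2-a}$ is real-analytic for $z\notin\Lambda_\tau$, that it is continuous everywhere if $a\ge3$, and that $\Eh_0(z;\tau)=-2\log|z-\omega|+O(1)$ as $z\to\omega\in\Lambda_\tau$. It remains to check (J1)--(J3).

\smallskip
\noindent\emph{The transformation law.}
First, the integrable function $z\mapsto\Eh_{2-a}(z;\tau)$ has mean zero on $\C/\Lambda_\tau$. Indeed, integrate \eqref{eq:sum} over the fundamental domain $0<x<1$, $0<y<v$. The integral in $x$ removes every translate of $\phi_a$, and the integral in $y$ removes the Bernoulli term by \eqref{eq:B}.

Now fix $\tau\in\HH$ and $\gamma=\begin{psmallmatrix}*&*\\c&d\end{psmallmatrix}\in\mathrm{SL}_2(\Z)$. Put $j:=c\tau+d$ and
\[
D_a(z):=j^{a-2}\Eh_{2-a}\left(\frac zj;\gamma\tau\right)-\Eh_{2-a}(z;\tau).
\]
Since $j\Lambda_{\gamma\tau}=\Lambda_\tau$, the function $D_a$ is $\Lambda_\tau$-periodic with mean zero. Since $j^{a-2}s_a(\frac zj)-s_a(z)$ is a polynomial, Theorem~\ref{thm:sing} shows that $D_a$ extends real-analytically to all of $\C$. From \eqref{eq:dE} and $\Im(\gamma\tau)=v|j|^{-2}$, we obtain
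\[
\partial_z\partial_{\zb}D_2=0,\qquad\partial_zD_a=2\pi iD_{a-1}\quad(a\ge3),
\]
first on a dense set and then everywhere by continuity. By Liouville's theorem, a doubly periodic harmonic function with mean zero vanishes. Thus $D_2=0$. If $D_{a-1}=0$, then $D_a$ is antiholomorphic, hence harmonic, and so $D_a=0$. This proves (J1), including at the lattice points if $a\ge3$.

\smallskip
\noindent\emph{The differential equation.}
On functions of $y$ and $v$ alone, we have $\partial_{\zb}=-\partial_z$ and $\partial_{\tb}=-\partial_\tau$. So each of the three brackets in \eqref{eq:C} annihilates the Bernoulli term. On a function $f(w)$ of $w=z+\ell\tau$, we have $\partial_\tau=\ell\partial_w$ and $\partial_{\tb}=\ell\partial_{\wb}$. Since $y+\ell v=\Im(w)$ commutes with $\partial_w+\partial_{\wb}$, \eqref{eq:C} becomes
\begin{equation}\label{eq:factor}
C_{k,0}\left(f(z+\ell\tau)\right)=-2v\left(\partial_w+\partial_{\wb}\right)\left(2\Im(w)\partial_w-ik\right)\partial_{\wb}f(w).
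\end{equation}
For $k=2-a$ and $f=\phi_a$, this vanishes by \eqref{eq:dphi}. Hence, by Lemma~\ref{lem:sum}, (J2) holds for $y\notin v\Z$, and by continuity for all $z\notin\Lambda_\tau$.

To include the lattice points, let $n:=a-2\ge1$. We have
\[
(2y\partial_z+in)\partial_{\zb}\left(z^n\log|z|^2\right)=(2y\partial_z+in)\frac{z^n}{\zb}=inz^{n-1}.
\]
This also holds for distributions, since both functions being differentiated are bounded near $0$ and have locally integrable gradients. By Theorem~\ref{thm:sing}, periodicity, and \eqref{eq:factor}, the distribution $C_{2-a,0}(\Eh_{2-a})$ is therefore a real-analytic function near each lattice point. It vanishes off the lattice, and hence everywhere.

\smallskip
\noindent\emph{The growth condition.}
Put $z=\lambda\tau+\mu$ in \eqref{eq:sum}. By \eqref{eq:bound}, the terms with $\lambda+\ell\ne0$ contribute $o(1)$ as $v\to\infty$. A term with $\lambda+\ell=0$, if there is one, is the constant $\phi_a(\mu)$. Thus $\Eh_{2-a}(\lambda\tau+\mu;\tau)=O(v^{a-1})$, except in the singular case $a=2$, $(\lambda,\mu)\in\Z^2$. This proves (J3).

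\smallskip
\noindent(3) The expression inside the limit is $\E_{2-a}(z;\tau)+\E^-_{2-a}(z;\tau)$. Replace $\zb,\tb$ in \eqref{eq:R} by $z',\tau'$, fix $z'$ with $\Im(z')<0$, and let $T:=-\Im(\tau')\to\infty$. By \eqref{eq:bound}, the terms with $\ell\ge1$ contribute
\[
O\left(\sum_{\ell\ge1}(\ell T)^{a-2}e^{-2\pi\ell T}\right)=o(1).
\]
Only $(-1)^aR_a(z,z')$ remains, and by \eqref{eq:bound} it tends to $0$ as $z'\to-i\infty$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\begin{enumerate}
\item The lattice sum of \cite{BGP,Za} can be recovered afterwards. Theorem~\ref{thm:sing} and \eqref{eq:dE} give
\[
\partial_z^{a-1}\partial_{\zb}\Eh_{2-a}=(2\pi i)^{a-2}\pi\left(\frac1v-\delta_0\right)
\]
as distributions on $\C/\Lambda_\tau$, where $\delta_0$ is the Dirac mass at the origin. Since $\Eh_{2-a}$ has mean zero, its Fourier series on the torus must be
\[
\frac{(-2i)^{a-2}v^{a-1}}{\pi}\sum_{\omega\in\Lambda_\tau\setminus\{0\}}\frac{e^{\frac\pi v(\omega\zb-\overline\omega z)}}{\omega\,\overline\omega^{\,a-1}},
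\]
in agreement with \cite[Theorems~3.4 and~4.2]{BGP}.

\item The weight $k$ hyperbolic Laplacian in the variable $z$ is $\Delta_k=-2y(2y\partial_z-ik)\partial_{\zb}$. So \eqref{eq:factor} shows that $f(z+\ell\tau)$ satisfies (J2) whenever $\Delta_k(f)=0$. One may ask which other solutions $f$, possibly with singularities, lead to modular sums of translates.
\end{enumerate}

\end{document}
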